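\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\hols}{\mathrm{hol}^{\mathrm{s}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lgn}{\mathcal{L}_{g,n}}
\newcommand{\Oq}{\mathcal{O}_{q^2}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Surf}{\Sigma_{g,n}^{\mathrm{o},\bullet}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\title{\bf Sorting braids and stated skein algebras:\\
a short proof of the holonomy isomorphism}
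\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-4em}

\begin{quote}
{\small
\noindent\textsc{Abstract}.~ Faitg proved that a quantum holonomy map identifies the stated skein algebra of a surface having one boundary edge with the algebra $\Lgn\big(U_{q^2}(\mathfrak{sl}_2)\big)$ of combinatorial quantization. We give a short proof of this theorem, for all genera and numbers of punctures at once and over any commutative ground ring. The braids hidden in the defining relations of $\Lgn$ are exactly those which sort the ends of two stacked arcs by height. As a result, a single isotopy yields both an algebra morphism from $\Lgn$ to the skein algebra and the fact that this morphism inverts holonomy. No gluing theorem and no basis theorem is used, and the multiplicativity of holonomy comes out as a consequence.
}
\end{quote}

\section{Introduction}

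Consider a surface of genus $g$ with $n$ punctures and one boundary circle, and a Lie group $G$. A flat $G$-connection on this surface, trivialized at a boundary point, is determined up to isomorphism by its holonomies along $2g+n$ loops. Combinatorial quantization, due to Alekseev--Grosse--Schomerus \cite{AGS} and Buffenoir--Roche \cite{BR}, deforms the algebra of functions on the resulting space $G^{2g+n}$. The holonomies become matrices whose coefficients generate a non-commutative algebra $\Lgn(H)$, with relations written in terms of the $R$-matrix of a ribbon Hopf algebra $H$.

\smallskip

For $G=\mathrm{SL}_2$ there is also a topological quantization, the stated skein algebra $\Sk^{\mathrm{s}}_q(\Surf)$ of Bonahon--Wong and L\^e \cite{BW,Le}. Extending work of Bullock--Frohman--Kania-Bartoszy\'nska on links \cite{BFK}, Faitg defined a holonomy map
\[ \hols : \Sk^{\mathrm{s}}_q(\Surf) \longrightarrow \Lgn\big(U_{q^2}(\mathfrak{sl}_2)\big) \]
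and proved that it is an isomorphism of $\Oq$-comodule-algebras \cite[Th.~5.3]{Fai}. Our purpose is to give a short proof of this result (Theorem \ref{thMain}).

\smallskip

Several approaches are known. Faitg first shows that holonomy is multiplicative, by a diagrammatic computation which occupies an appendix. He then decomposes both algebras as braided tensor products, using a gluing theorem of Costantino--L\^e \cite{CL}, and treats the cases $(g,n)=(0,1)$ and $(1,0)$ by matrix computations. An isomorphism was obtained independently from the gluing results by L\^e--Yu \cite{LY}. Korinman \cite{Kor} covers more general surfaces and arbitrary ground rings, by deriving finite presentations of stated skein algebras with the help of L\^e's basis. The two algebras can also be compared through factorization homology \cite{BBJ,Coo,GJS,Hai,BH}. The closest argument to ours is that of Baseilhac--Faitg--Roche \cite[Th.~6.5]{BFR}, for skein algebras of $H$-colored ribbon graphs. It inverts holonomy for all $g,n$ at once, starting from the multiplicativity proved in \cite{Fai} and from a construction of $\Lgn(H)$ as a twisted product on $(H^{\circ})^{\otimes(2g+n)}$. These authors also point out that this product can be recovered from the stated skein relations.

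\smallskip

Our proof rests on the following observation. If disjoint arcs are stacked, then putting their ends back in order of height creates a braid, which sorts the word formed by the numbers of the arcs. For two arcs, the words we need lie on one chain of elementary crossings:
\begin{equation}\label{chain}
2211 \xrightarrow{\ \sigma_2\ } 2121 \xrightarrow{\ \sigma_1\ } 1221 \xrightarrow{\ \sigma_3\ } 1212 \xrightarrow{\ \sigma_2\ } 1122.
\end{equation}
The fusion relation of $\Lgn$ turns out to be the sorting of $1221$. The two exchange relations compare the sortings of $1212$ and $2121$, and those of $1122$ and $2211$. So all three hold in the skein algebra, and we get an algebra morphism $j$ out of $\Lgn$. The same observation, applied to all the loops together, says that $j\circ\hols=\id$. As $\hols$ is visibly surjective, the two maps are inverse to each other. In particular we need holonomy only as a \emph{linear} map. Its multiplicativity, and the description of $\Lgn$ as a tensor power of $\Oq$, are consequences of the proof.

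\smallskip

Section \ref{secPrelim} contains the definitions and the two classical facts on which we rely: Reidemeister's theorem and the isotopy invariance of the Kauffman bracket. In section \ref{secBraids} we rewrite the relations of $\Lgn$ with sorting braids, in section \ref{secHol} we define holonomy, and in section \ref{secIso} we prove the theorem. Section \ref{secHopf} carries the argument over to other Hopf algebras.

\begin{remark}
The theorem is not new, and several ingredients are borrowed, although we prove them here. Proposition \ref{propRel} is a reformulation of \cite[Prop.~3.2]{Fai}; similar braids appear in the gluing patterns of \cite[\S 5]{BBJ}. The sliding argument of Proposition \ref{propHol} comes from \cite[\S 4.1]{Fai}, and the map $j$ extends the ones of \cite[\S 5]{Fai}. Trading an exchange of heights for a crossing is a standard move \cite{BW,Le}. Our contribution is to derive all the relations and the inversion formula from one statement, Lemma \ref{lemSort}, and to show that this is enough.
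\end{remark}

\section{Preliminaries}\label{secPrelim}

We fix a commutative ring $\Bbbk$ with an invertible element $q^{1/2}$, for instance $\mathbb{Z}[q^{\pm 1/2}]$ or $\mathbb{C}$. We fix $g,n\geq 0$ and put $N=2g+n$.

\subsection{Surfaces and diagrams}

Take the oriented surface of genus $g$ with $n$ punctures, remove an open disk, and remove a point from the new boundary circle. The result $\Sigma=\Surf$ can be drawn as a rectangle with $N$ untwisted bands attached to its bottom side, only the open top side being kept as boundary (Figure \ref{figSurface}). The bands are numbered so that their feet, from left to right, spell the word
\begin{equation}\label{feet}
1,2,1,2,\ \ldots,\ 2g-1,2g,2g-1,2g,\ \ 2g+1,2g+1,\ \ldots,\ N,N.
\end{equation}
For $1\leq i\leq g$, we say that the bands $2i-1$ and $2i$ are \emph{linked}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (0,0) rectangle (7.6,1.3);
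\draw[very thick,->] (0,1.3)--(7.6,1.3);
\draw[gray!20,line width=13pt] (1,0) arc (180:360:1);
\draw[thick] (1,1.3)--(1,0) arc (180:360:1)--(3,1.3);
\draw[white,line width=17pt] (2,0) arc (180:360:1);
\draw[gray!20,line width=13pt] (2,0) arc (180:360:1);
\draw[thick] (2,1.3)--(2,0) arc (180:360:1)--(4,1.3);
\draw[gray!20,line width=13pt] (5.2,0) arc (180:360:0.7);
\draw[thick] (5.1,1.3)--(5.1,0) arc (180:360:0.8)--(6.7,1.3);
\draw[thick] (5.3,1.3)--(5.3,0) arc (180:360:0.6)--(6.5,1.3);
\foreach \x/\w in {1/1,2/2,3/1,4/2,5.2/3,6.6/3}{\node at (\x,1.65) {\small $\w$};}
\end{tikzpicture}
\caption{The surface $\Sigma_{1,1}^{\mathrm{o},\bullet}$ with the crossingless diagram $C(1,1,2)$.}
\label{figSurface}
\end{figure}

A \emph{diagram} is an unoriented tangle diagram on $\Sigma$ with ends on the top side. It represents a tangle in $\Sigma\times[0,1]$ with vertical framing, \emph{the heights of whose ends increase from left to right}. In $\Sigma\times[0,1]$, isotopies may move the ends along the boundary, keeping their heights distinct and their framing vertical. By Reidemeister's theorem, isotopy classes of such framed tangles correspond to diagrams up to isotopy in $\Sigma$ and framed Reidemeister moves (see \cite[\S 2]{Le}). As in \cite{Fai}, the stack product $D\ast D'$ places $D$ \emph{below} $D'$.

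From now on the word \emph{tangle} is reserved for framed tangles $P:l\to m$ drawn in a rectangle, with $l$ ends at the bottom and $m$ at the top. Gluing $P$ along the top side of a diagram $D$ with $l$ ends gives a diagram $P\circ D$. For $\mathbf{m}=(m_1,\ldots,m_N)$, let $C(\mathbf{m})$ be the diagram made of $m_e$ parallel arcs in each band $e$, continued vertically across the rectangle. We write $C_e^m$ for the case of $m$ arcs in the band $e$ and none elsewhere.

\subsection{Evaluation of tangles, quantum $\mathrm{SL}_2$}

Let $V$ be the free module with basis $(v_-,v_+)$ and dual basis $(v^-,v^+)$. Put
\[ \cu=q^{1/2}v_+\otimes v_- -q^{5/2}v_-\otimes v_+,\qquad
\ca=q^{-1/2}v^-\otimes v^+ -q^{-5/2}v^+\otimes v^-, \]
and $c=q\,\id+q^{-1}\cu\circ\ca$. We have $(\ca\otimes\id)(\id\otimes\cu)=\id=(\id\otimes\ca)(\cu\otimes\id)$ and $\ca\circ\cu=-q^2-q^{-2}$. Assign $\cu$, $\ca$ and $c$ to the cup, the cap and the crossing whose overpassing strand comes from the bottom left. By the invariance of the Kauffman bracket \cite{Kau}, this defines a monoidal functor $Z$, which sends a tangle $P:l\to m$ to a linear map $V^{\otimes l}\to V^{\otimes m}$ and satisfies the Kauffman relations. We write $P$ for $Z(P)$.

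A \emph{cable} is a family of parallel strands. We also denote by $c$ and $c^{-1}$ the two crossings of two cables, whose widths will be clear from the context. On four cables, $\sigma_i^{\pm1}$ is $c^{\pm1}$ in positions $i,i+1$. If $\tau$ is the flip of two tensor factors, the $R$-matrix of $U_{q^2}=U_{q^2}(\mathfrak{sl}_2)$ and its flip act on $V^{\otimes l}\otimes V^{\otimes m}$ by
\begin{equation}\label{Rc}
R=\tau c,\qquad R'=c\tau.
\end{equation}

Let $A$ be an algebra. For a matrix $X$ with coefficients in $A$, we put $X_1=X\otimes\id$ and $X_2=\id\otimes X$. Tensors with coefficients in $A$, that is, elements of the modules $A\otimes V^{\otimes k}$, are multiplied by $(a\otimes v)\odot(b\otimes w)=ab\otimes v\otimes w$. Tangles act on them through $Z$.

The Hopf algebra $\Oq$ of matrix coefficients of $U_{q^2}$ is generated by the coefficients of a matrix $T\in\Oq\otimes\End(V)$, subject to $T_1T_2\,\cu=\cu$ and $\ca\, T_1T_2=\ca$. Written out, these are the usual relations of quantum $\mathrm{SL}_2$ \cite[Chap.~IV]{Kas}. The monomials of degree $m$ in the generators are the coefficients of $\overset{m}{T}=T_1\cdots T_m$. Therefore $\Oq$ is presented, \emph{as a module}, by these coefficients and the relations
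\begin{equation}\label{natT}
P\,\overset{l}{T}=\overset{m}{T}\,P,
\end{equation}
where $P:l\to m$ is a cup or a cap between vertical strands. These imply \eqref{natT} for all tangles $P$.

\subsection{The algebra $\Lgn$}

\begin{definition}\label{defL}
The algebra $\Lgn=\Lgn(U_{q^2})$ is generated by the coefficients of matrices $\overset{m}{X}(e)\in\Lgn\otimes\End(V^{\otimes m})$, for $1\leq e\leq N$ and $m\geq0$, subject to $\overset{0}{X}(e)=1$ and
\begin{align}
P\,\overset{l}{X}(e)&=\overset{m}{X}(e)\,P &&\text{for all tangles } P:l\to m,\label{L0}\\
\overset{l+m}{X}(e)&=\overset{l}{X}(e)_1\,R'\,\overset{m}{X}(e)_2\,(R')^{-1},\label{L1}\\
R\,\overset{l}{X}(e)_1\,R'\,\overset{m}{X}(f)_2&=\overset{m}{X}(f)_2\,R\,\overset{l}{X}(e)_1\,R^{-1}&&\text{for } e<f \text{ linked},\label{L2}\\
R\,\overset{l}{X}(e)_1\,R^{-1}\,\overset{m}{X}(f)_2&=\overset{m}{X}(f)_2\,R\,\overset{l}{X}(e)_1\,R^{-1}&&\text{for } e<f \text{ not linked}.\label{L3}
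\end{align}
Its coaction is the algebra morphism $\Omega:\Lgn\to\Oq\otimes\Lgn$ given by $\Omega\big(\overset{m}{X}(e)\big)=\overset{m}{T}\,\overset{m}{X}(e)\,S\big(\overset{m}{T}\big)$, where $S$ is the antipode.
\end{definition}

This is the algebra of \cite[Def.~2.1]{Fai}, where $X(2i-1)$, $X(2i)$, $X(2g+k)$ are called $B(i)$, $A(i)$, $M(g+k)$ and the normalization of the unit is implicit. Indeed, by \eqref{natT}, relation \eqref{L0} alone defines the tensor algebra on $N$ copies of the module $\Oq$, which is the starting point there. The other relations are imposed in \cite{Fai} for arbitrary modules $I,J$ in place of $V^{\otimes l},V^{\otimes m}$. This adds nothing: since matrix products are expressed by the coproduct of $\Oq$, each entry of such a relation depends bilinearly on a matrix coefficient of $I$ and one of $J$, and the coefficients of the $\overset{m}{T}$ span $\Oq$.

\subsection{The stated skein algebra}

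A state of a diagram $D$ with $k$ ends is a sequence $s\in\{\pm\}^k$. We gather all the states in one tensor:
\[ [D]=\sum_s (D,s)\otimes v_{s_1}\otimes\cdots\otimes v_{s_k}. \]
The stated skein algebra $\Sk=\Sk^{\mathrm{s}}_q(\Surf)$ is the module generated by the stated diagrams, modulo isotopy in $\Sigma\times[0,1]$, the Kauffman relations and the boundary relations
\begin{equation}\label{boundary}
[P\circ D]=P\,[D],
\end{equation}
where $P$ is a cup or a cap between vertical strands.\footnote{In \cite{Le} these relations are drawn with the two heights exchanged, which inserts a crossing. Locally they amount to $[c\circ\cu]=c\,\cu$ and $[\ca\circ D]=-q^3\,\ca\,[c\circ D]$. Resolving the crossing turns them into \eqref{boundary}; see also \cite[\S 2.1]{Kor}.} By resolving crossings, \eqref{boundary} holds for all tangles $P$. The product, and the coaction $\Delta:\Sk\to\Oq\otimes\Sk$ obtained by cutting off a bigon \cite{CL}, are
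\[ [D]\odot[D']=[D\ast D'],\qquad \Delta[D]=\overset{k}{T}\,[D]. \]
Here and below, linear maps between algebras are applied to tensors coefficientwise. Note that $\Delta$ respects \eqref{boundary} by \eqref{natT}, and is an algebra morphism.

\section{Description of $\Lgn$ by sorting braids}\label{secBraids}

Let $\cu_l:0\to2l$ be the tangle made of $l$ nested cups. For an algebra $A$, we turn a matrix $M\in A\otimes\Hom(V^{\otimes l},V^{\otimes m})$ into the tensor
\[ M^\sharp=(M\otimes\id)\,\cu_l\ \in A\otimes V^{\otimes m}\otimes V^{\otimes l}. \]
This operation is bijective, its inverse being given by nested caps. For a linear map $Q:V^{\otimes k}\to V^{\otimes l}$, define $Q^*$ by $(Q\otimes\id)\,\cu_k=(\id\otimes Q^*)\,\cu_l$. Then $(Q\otimes\id)^*=\id\otimes Q^*$, and for linear maps $P,Q$
\begin{equation}\label{bend}
(PMQ)^\sharp=(P\otimes Q^*)\,M^\sharp.
\end{equation}
If $Q$ is a tangle, then $Q^*$ is $Q$ rotated by a half-turn in the plane. In particular $(c^{\pm1})^*=c^{\pm1}$.

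\begin{lemma}\label{lemBend}
Let $X\in A\otimes\End(V^{\otimes l})$ and $Y\in A\otimes\End(V^{\otimes m})$. For $\epsilon=\pm1$ and $a,b\in\{0,\pm1\}$,
\[ \big(c^a\,X_1\,c^{\epsilon}\,Y_1\,c^b\big)^\sharp=\sigma_1^a\,\sigma_3^b\,\sigma_2^{-\epsilon}\,\big(X^\sharp\odot Y^\sharp\big). \]
\end{lemma}
\begin{proof}
By \eqref{bend} we can take $a=b=0$. Both sides are bilinear in $X,Y$ and multiply their coefficients in the same order, so we can take $A=\Bbbk$. By \eqref{bend} again, the two sides are then the images under $X\otimes\id\otimes\id\otimes Y^*$ of
\[ \sigma_1^{\epsilon}\,\cu_{m+l}\qquad\text{and}\qquad\sigma_2^{-\epsilon}\,(\cu_l\otimes\cu_m). \]
These are the same tangle: two interlaced cups of widths $l$ and $m$, the second passing over the first if $\epsilon=1$ and under it if $\epsilon=-1$.
\end{proof}

Let $w$ be a word in the positive integers, whose letters label a row of strands or cables. Its \emph{sorting braid} $\beta_w$ has the labels $w$ at the bottom and weakly increasing labels at the top; strands with equal labels do not cross, and a larger label always passes over a smaller one. From \eqref{chain} we read off
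\[ \beta_{1122}=\id,\quad \beta_{1212}=\sigma_2,\quad \beta_{1221}=\sigma_2\sigma_3,\quad
\beta_{2121}=\sigma_2\sigma_3\sigma_1,\quad \beta_{2211}=\sigma_2\sigma_3\sigma_1\sigma_2. \]

\begin{proposition}\label{propRel}
The algebra $\Lgn$ is presented by the coefficients of the tensors $x_e^m=\overset{m}{X}(e)^\sharp$, subject to $x_e^0=1$ and
\begin{align}
(P\otimes\id)\,x_e^l&=(\id\otimes P^*)\,x_e^m&&\text{for all tangles } P:l\to m,\label{B0}\\
x_e^{l+m}&=\beta_{1221}^{-1}\big(x_e^l\odot x_e^m\big),\label{B1}\\
\beta_{1212}^{-1}\big(x_e^l\odot x_f^m\big)&=\beta_{2121}^{-1}\big(x_f^m\odot x_e^l\big)&&\text{for } e<f \text{ linked},\label{B2}\\
\beta_{1122}^{-1}\big(x_e^l\odot x_f^m\big)&=\beta_{2211}^{-1}\big(x_f^m\odot x_e^l\big)&&\text{for } e<f \text{ not linked}.\label{B3}
\end{align}
As a module, it is spanned by the coefficients of the tensors $x(\mathbf{m})=x_1^{m_1}\odot\cdots\odot x_N^{m_N}$.
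\end{proposition}
\begin{proof}
By \eqref{bend}, relation \eqref{L0} is equivalent to \eqref{B0}. Put $X=\overset{l}{X}(e)$ and $Y=\overset{m}{X}(f)$, with $f=e$ in the case of \eqref{L1}. Substitute \eqref{Rc} and $Y_2=\tau Y_1\tau$ in \eqref{L1}--\eqref{L3} and cancel the flips. We get the equations on the left below, and Lemma \ref{lemBend} turns them into those on the right:
\begin{align*}
\overset{l+m}{X}(e)&=X_1cY_1c^{-1}, & x_e^{l+m}&=\sigma_3^{-1}\sigma_2^{-1}\big(x_e^l\odot x_e^m\big),\\
cX_1cY_1&=Y_1cX_1c^{-1}, & \sigma_1\sigma_2^{-1}\big(x_e^l\odot x_f^m\big)&=\sigma_3^{-1}\sigma_2^{-1}\big(x_f^m\odot x_e^l\big),\\
cX_1c^{-1}Y_1&=Y_1cX_1c^{-1}, & \sigma_1\sigma_2\big(x_e^l\odot x_f^m\big)&=\sigma_3^{-1}\sigma_2^{-1}\big(x_f^m\odot x_e^l\big).
\end{align*}
These are \eqref{B1}--\eqref{B3}. Since braids act by invertible scalar matrices, \eqref{B2} and \eqref{B3} rewrite any monomial as a combination of monomials with weakly increasing band numbers. Then \eqref{B1} merges the factors belonging to the same band, which proves the last claim.
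\end{proof}

\section{Holonomy as a linear map}\label{secHol}

Choose an arc cutting across each band. Suppose that a diagram $D$ is transverse to these arcs and has no crossing on them. Cutting along the arcs and shrinking the half-bands gives a tangle $P$ in the rectangle, defined up to planar isotopy, and $D$ is isotopic to $P\circ C(\mathbf{m})$, where $m_e$ counts the points of $D$ on the $e$-th arc. Let $\beta_{\mathbf{m}}$ be the sorting braid of the word \eqref{feet}, each letter $e$ labelling a cable of width $m_e$. It has one crossing of cables for each pair of linked bands.

\begin{definition}\label{defHol}
The holonomy of $D$ is the tensor
\[ \hol(D)=P\,\beta_{\mathbf{m}}^{-1}\,x(\mathbf{m}) \]
with coefficients in $\Lgn$. For a state $s$, we let $\hols(D,s)$ be its coefficient of index $s$.
\end{definition}

This is the map of \cite[Def.~4.2 and \S 5]{Fai} written as a formula: the tensors $x_e^m$ are the unoriented handles of that paper.

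\begin{proposition}\label{propHol}
The map $\hols$ descends to a surjective linear map $\Sk\to\Lgn$.
\end{proposition}
\begin{proof}
During a generic isotopy of $D$ in $\Sigma$, the tangle $P$ changes by planar isotopy, except at finitely many times when a strand is tangent to one of the arcs or a crossing lies on it. At such a time, a cup, a cap or a crossing travels through some band $e$. In other words, a tangle $E:l\to m$ on the left foot of this band is traded for $E^*$ on its right foot, or conversely. Slide $E$ and $E^*$ down along the cables of the inverse sorting braid. The values of $\hol(D)$ before and after are then the images, under one and the same tangle, of
\[ \cdots\odot\big((E\otimes\id)\,x_e^l\big)\odot\cdots\qquad\text{and}\qquad
\cdots\odot\big((\id\otimes E^*)\,x_e^m\big)\odot\cdots, \]
where the dots stand for the unchanged factors $x_f^{m_f}$, $f\neq e$. These are equal by \eqref{B0}. So $\hol$ is invariant under isotopy in $\Sigma$.

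A framed Reidemeister move or a Kauffman relation takes place in a small disk, which we can now move into the rectangle, where $Z$ respects it. The boundary relations \eqref{boundary} are respected because $\hol(Q\circ D)=Q\,\hol(D)$ for every tangle $Q$, by definition. Finally $\hol\big(\beta_{\mathbf{m}}\circ C(\mathbf{m})\big)=x(\mathbf{m})$, so $\hols$ is surjective by Proposition \ref{propRel}.
\end{proof}

\section{Isomorphism with the stated skein algebra}\label{secIso}

\begin{lemma}\label{lemSort}
Divide the arcs of $C(\mathbf{m})$ into diagrams $D_1,\ldots,D_r$. Label the ends of $D_i$ by $i$, and let $w$ be the word read along the top side. Then
\[ [C(\mathbf{m})]=\beta_w^{-1}\big([D_1]\odot\cdots\odot[D_r]\big). \]
\end{lemma}
\begin{proof}
Place $D_1,\ldots,D_r$ in successive horizontal layers of $\Sigma\times[0,1]$, starting with the lowest. This is $D_1\ast\cdots\ast D_r$, and its projection is $C(\mathbf{m})$. To represent it by a diagram, we must slide the ends horizontally until their heights increase from left to right. Strands in one layer keep their order, and strands in a higher layer pass over those in a lower one, so this adds the braid $\beta_w$ along the top side. Thus $D_1\ast\cdots\ast D_r$ is isotopic to $\beta_w\circ C(\mathbf{m})$, and \eqref{boundary} gives the result.
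\end{proof}

\begin{theorem}\label{thMain}
For all $g,n\geq0$, the map $\hols:\Sk^{\mathrm{s}}_q(\Surf)\to\Lgn(U_{q^2})$ is an isomorphism of $\Oq$-comodule-algebras. Its inverse is given by $j(x_e^m)=[C_e^m]$.
\end{theorem}
\begin{proof}
We check that the tensors $[C_e^m]$ satisfy the relations of Proposition \ref{propRel}. The diagram $C_e^0$ is empty, so $[C_e^0]=1$. For \eqref{B0}, slide $P$ through the band $e$ and use \eqref{boundary}. For \eqref{B1}, apply Lemma \ref{lemSort} to $C_e^{l+m}$, with $D_1$ the $l$ outer arcs and $D_2$ the $m$ inner arcs; the word of cables is $1221$. For \eqref{B2} and \eqref{B3}, apply the lemma twice to $C_e^l\sqcup C_f^m$, numbering its two pieces in both possible ways. The words are $1212$ and $2121$ if the bands are linked, and $1122$ and $2211$ if they are not. In each case both sides of the relation equal $[C_e^l\sqcup C_f^m]$. Hence $j:\Lgn\to\Sk$ is a well-defined algebra morphism.

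Now let $D=P\circ C(\mathbf{m})$. The same lemma with $D_e=C_e^{m_e}$ gives
\[ j\big(\hol(D)\big)=P\,\beta_{\mathbf{m}}^{-1}\big([C_1^{m_1}]\odot\cdots\odot[C_N^{m_N}]\big)=P\,[C(\mathbf{m})]=[D]. \]
So $j\circ\hols=\id$. Since $\hols$ is surjective, it is bijective with inverse $j$, and is therefore an isomorphism of algebras.

Both coactions are algebra morphisms, so it remains to compare them on generators. Let $U=j\big(\overset{m}{X}(e)\big)$, so that $U^\sharp=[C_e^m]$, and write $T$ for $\overset{m}{T}$. By \eqref{natT} we have $T_1T_2\,\cu_m=\cu_m$, that is, $T_2\,\cu_m=S(T)_1\,\cu_m$. The coefficients of $T$ and $U$ commute in $\Oq\otimes\Sk$, whence
\[ \Delta(U)^\sharp=T_1T_2U_1\,\cu_m=T_1U_1T_2\,\cu_m=\big(T\,U\,S(T)\big)^\sharp. \]
This shows that $\Delta\circ j=(\id\otimes j)\circ\Omega$.
\end{proof}

We also recover the known linear structure of the two algebras (see \cite{BFR} and \cite[\S 7]{LS}). Let $\iota_e:\Oq\to\Lgn$ be the linear map which sends $\overset{m}{T}$ to $\overset{m}{X}(e)$.

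\begin{corollary}
The map $\mu:\Oq^{\otimes N}\to\Lgn$, $\varphi_1\otimes\cdots\otimes\varphi_N\mapsto\iota_1(\varphi_1)\cdots\iota_N(\varphi_N)$, is a linear isomorphism.
\end{corollary}
\begin{proof}
In Definition \ref{defHol}, replace $x_e^m$ by $\big(\overset{m}{T}\big)^\sharp$ placed in the $e$-th factor of $\Oq^{\otimes N}$. These tensors satisfy \eqref{B0}, and the coefficients of their ordered products span $\Oq^{\otimes N}$. The proof of Proposition \ref{propHol} used nothing else, so it gives a linear surjection $h:\Sk\to\Oq^{\otimes N}$. As $\mu\circ h=\hols$ is bijective, so are $h$ and $\mu$.
\end{proof}

\section{A remark on other Hopf algebras}\label{secHopf}

The entries of $\cu$, $\ca$ and $c$ played no role in sections \ref{secBraids}--\ref{secIso}. Let $H$ be any ribbon Hopf algebra over a field, and make the following substitutions. Tangles and diagrams become $H$-colored oriented ribbon graphs, $Z$ becomes the Reshetikhin--Turaev functor \cite{RT}, and $\Oq$ becomes the restricted dual $H^\circ$. The width of a cable becomes the sequence $I$ of its colors and orientations, and $\cu_m$ becomes the nested cups $\varnothing\to I\otimes I^*$. States index basis vectors, and the skein algebra $\Sk_H$ is defined by isotopy and by \eqref{boundary} for all ribbon graphs $P$.

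Two points need a comment. First, naturality \eqref{natT} still gives all the linear relations between matrix coefficients. Indeed, naturality for direct sums reduces any linear combination to a single coefficient $h\mapsto\varphi(hv)$. If this function vanishes then $\varphi$ is zero on the submodule $Hv$, and naturality for the inclusion of $Hv$ reduces the coefficient to zero. Second, in Proposition \ref{propHol} the graph $E$ which travels through a band may now contain a coupon, and \eqref{B0} covers this case too.

The proofs are otherwise unchanged, and show that holonomy is an algebra isomorphism $\Sk_H\to\Lgn(H)$; compare \cite[Th.~6.5]{BFR}. In particular
\[ \hol(D\ast D')=\hol(D)\odot\hol(D') \]
for all $H$-colored diagrams, which is \cite[Th.~4.4]{Fai}.

\end{document}
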